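\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bdd}{{\mathrm{bdd}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dipole asymptotics and resonant tails]{Dipole asymptotics and resonant tails of deep water solitary waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35R35, 76B15, 76B25, 76B45, 76B47}
\keywords{solitary waves, deep water, point vortices, Wilton ripples}

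\begin{document}

\begin{abstract}
Chen, Walsh, and Wheeler proved that a deep water solitary wave with localized vorticity is a dipole at infinity and has no excess mass, provided that it decays at a prescribed algebraic rate. We study whether this proviso is needed. In two dimensions, the dipole asymptotics hold for all finite energy waves of speed $c>0$ if and only if $c^4\ne4g\sigma$ and $c^4\neq\frac92g\sigma$, where $g$ is gravity and $\sigma\ge0$ is the surface tension. No localization of the vorticity is assumed. At the two exceptional speeds we construct waves with point vortices and slowly decaying oscillatory tails. The energy condition is superfluous for gravity waves and below the minimum phase speed, but a third construction shows that it cannot be dropped in general. We also obtain the asymptotics in three dimensions below the minimum phase speed, and we exclude waves of pure elevation or depression in both dimensions without assuming a rate of decay.
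\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a wave of permanent form advance with speed $c\ge0$ in the $x_1$ direction over water of infinite depth, in dimension $n=2$ or $3$. In the frame of the wave, the fluid fills
\[
\Omega:=\{x=(x',x_n)\in\R^{n-1}\times\R: x_n<\eta(x')\}.
\]
Writing $U:=u-ce_1$, the velocity $u$ and pressure $P$ solve
\begin{equation}\label{euler}
\begin{aligned}
U\cdot\nabla u+\nabla P+ge_n&=0,&\nabla\cdot u&=0&&\text{in }\Omega,\\
U\cdot N&=0,& P&=\sigma\nabla\cdot N&&\text{on }S:=\partial\Omega.
\end{aligned}
\end{equation}
Here $g>0$ is gravity, $\sigma\ge0$ is the surface tension, and $N$ is the outer unit normal. The wave is \emph{solitary} if $\eta$ and $u$ tend to zero at infinity. Our subject is the way in which they do so.

Irrotational capillary-gravity solitary waves on deep water were constructed by Iooss and Kirrmann \cite{IK} for $n=2$ and by Buffoni, Groves, and Wahl\'en \cite{BGW} for $n=3$. Irrotational gravity waves have been excluded, under various hypotheses, by Craig \cite{Craig}, Hur \cite{Hur}, Ifrim and Tataru \cite{IT}, and Lokharu and Nilsson \cite{LN}. Two-dimensional capillary-gravity waves carrying point vortices or small vortex cores exist at small speeds by the work of Shatah, Walsh, and Zeng \cite{SWZ}, Le \cite{Le}, and Du and Zou \cite{DZ}.

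The far field of irrotational waves was studied by Sun \cite{Sun} and Wheeler \cite{Wheeler}, and that of rotational waves by Chen, Walsh, and Wheeler \cite{CWW}, whose paper is the closest to this one. They suppose that, point vortices aside, the vorticity $\omega$ is bounded, has a finite moment of order greater than $n^2$, and is tangent to $S$ if $n=3$. They also suppose that, for some $\theta>0$,
\begin{equation}\label{old}
\eta=O(|x'|^{1-n-\theta}),\qquad\nabla\eta=O(|x'|^{-n-\theta}),\qquad u=O(|x|^{1-n-\theta}).
\end{equation}
They conclude that $\int\eta\,dx'=0$ and that $u$ is asymptotic to a horizontal dipole, and they obtain these asymptotics for the small waves of \cite{SWZ}.

The bound on $\nabla\eta$ in \eqref{old} excludes from the outset any oscillatory tail as large as the dipole. Such tails are a real possibility when the dispersion function
\[
\ell(\xi):=\sigma\xi^2-c^2|\xi|+g
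\]
has real zeros, that is, when $c>0$ and $c^4\ge4g\sigma$. We determine exactly the speeds at which they occur in two-dimensional waves of finite energy.

\subsection*{The class of waves}
By a solitary wave we mean a solution of \eqref{euler}, with $\eta$ and $u$ tending to zero at infinity, of the following kind. The profile $\eta$ is $C^2$ with bounded derivatives. There is a finite set $\Xi\subset\Omega$, empty if $n=3$, such that $u$ and $P$ are continuous on $\overline\Omega\setminus\Xi$, the equations hold in the sense of distributions on $\Omega\setminus\Xi$, and $\omega$ is bounded there. Each $x^i\in\Xi$ is a point vortex, of some strength $\varpi^i$, that moves with the wave:
\begin{equation}\label{advect}
U-\frac{\varpi^i}{2\pi}\nabla^\perp\log|x-x^i|\to0\qquad\text{as }x\to x^i .
\end{equation}
Let $\Omega'$ be $\Omega$ with a small disk around each vortex removed. The wave has \emph{finite energy} if $\eta\in H^1$ and $u\in L^2(\Omega')$.

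By div-curl estimates, $u$ lies in $W^{1,q}$ for every $q<\infty$, uniformly on unit balls in $\Omega'$. The Bernoulli function
\[
\cB:=\tfrac12|U|^2-\tfrac12c^2+P+gx_n
\]
satisfies $\nabla\cB=U\times\omega$, so it is Lipschitz on $\Omega'$. If $\sigma>0$, Schauder theory for the mean curvature equation therefore bounds $\eta$ uniformly in $C^{2+\gamma}$ for all $\gamma<1$.

\subsection{Notation}
We write $\jb x:=(1+|x|^2)^{1/2}$, $\nabla^\perp:=(-\partial_2,\partial_1)$, $D:=-i\nabla$, and $\hat f(\xi):=\int e^{-ix\cdot\xi}f\,dx$. On $\R^{n-1}$ we use the weight and local H\"older norms
\[
K(x'):=\jb{x'}^{-n},\qquad |f|_t(x'):=\|f\|_{C^t(B_1(x'))},
\]
and $f\in C^t_\bdd$ means that $|f|_t$ is bounded. Put $s:=5/2$ if $\sigma>0$ and $s:=3/2$ if $\sigma=0$. By interpolation, $|\eta|_s\to0$ at infinity for every solitary wave. The multiplier estimates that we need are collected in Lemma~\ref{mult}.

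\subsection{Statement of results}
We begin with three families of waves whose surfaces are not of dipole form at infinity.

\begin{theorem}[Existence]\label{exist}
Let $n=2$ and $\sigma>0$. There are solitary waves of arbitrarily small amplitude, with $\eta$ even and with vorticity consisting of at most four point vortices, that behave as follows as $|x_1|\to\infty$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $c^4=4g\sigma$, and $1<\mu<\mu'\le2$ are given, then $\eta=O(|x_1|^{-\mu})$ but $\eta$ is not $O(|x_1|^{-\mu'})$.
\item If $c^4=\frac92g\sigma$, then, with $k:=\sqrt{g/(2\sigma)}$ and some $\phi\in\R$,
\[
\eta=\frac{\sqrt2\cos(k|x_1|+\phi)-\sin(2k|x_1|+2\phi)}{3k^2|x_1|}+o\Big(\frac1{|x_1|}\Big).
\]
\item If $c^4=\frac{16}3g\sigma$, then $0<\limsup|x_1|^{1/2}|\eta|<\infty$, and $\eta\notin L^2$.
\end{enumerate}
The waves in {\rm(a)} and {\rm(b)} have finite energy.
\end{theorem}

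At these speeds the positive zeros of $\ell$ are in the ratio $1:1$, $1:2$, and $1:3$. The tail in (b) comes from the resonance of Wilton \cite{Wilton}, whose amplitude equations were derived by McGoldrick \cite{McG}. That $1:2$ and $1:3$ resonances can destabilize an elliptic equilibrium is known in Hamiltonian mechanics from Cherry \cite{Cherry} and Markeev \cite{Markeev}, and the inequality behind (c) is Markeev's condition. The tail in (a) has a linear origin: the dipole field of the vortices acts on the wave envelope as an inverse square potential.

The second theorem gives the complementary positive results.

\begin{theorem}[Asymptotic form]\label{asym}
Consider a solitary wave with $c>0$. If $n=3$, suppose that $\omega\in L^1(\Omega)$. Assume one of the following:
\begin{enumerate}[label=\rm(\alph*)]
\item $c^4<4g\sigma$;
\item $n=2$ and $\sigma=0$;
\item $n=2$, $c^4>4g\sigma>0$, $c^4\ne\frac92g\sigma$, and $\eta\in L^2$;
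\item $n=2$, $c^4=\frac92g\sigma$, and $\eta=o(1/|x_1|)$.
\end{enumerate}
Then there is $p=(p',0)\in\R^n$ such that, at infinity,
\begin{equation}\label{dipole}
u=\nabla\Big(\frac{p\cdot x}{|x|^n}\Big)+O\Big(\frac{\log|x|}{|x|^{n+1}}\Big),\qquad
\eta=\frac cg\,\partial_1\Big(\frac{p'\cdot x'}{|x'|^n}\Big)+O\Big(\frac{\log|x'|}{|x'|^{n+1}}\Big).
\end{equation}
\end{theorem}

\begin{corollary}[Exceptional speeds]
Fix $g,c>0$ and $\sigma\ge0$. Every two-dimensional solitary wave of finite energy satisfies \eqref{dipole} if and only if $c^4\notin\{4g\sigma,\frac92g\sigma\}$.
\end{corollary}

Theorem~\ref{asym} yields the conclusion of \cite[Theorem~1.5(a)]{CWW}, with a smaller remainder, without \eqref{old} and without the moment and tangency conditions. By Theorem~\ref{exist}, the $o$ in (d) cannot be replaced by $O$, and $L^2$ in (c) cannot be replaced by $L^q$ for any $q>2$.

The absence of waves of one sign, in contrast, holds at every speed.

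\begin{theorem}[Nonexistence]\label{mass}
Consider a solitary wave, and assume one of the following:
\begin{enumerate}[label=\rm(\alph*)]
\item $\int_{\Omega'\cap B_R}|u|^2\,dx=o(R)$ as $R\to\infty$;
\item $c>0$, and either $n=2$ or $\omega\in L^1(\Omega)$.
\end{enumerate}
Then $\int\eta^+dx'=\int\eta^-dx'$ in $[0,\infty]$. In particular, $\eta\equiv0$ if $\eta\ge0$ or $\eta\le0$, and $\int\eta\,dx'=0$ if $\eta\in L^1$.
\end{theorem}

This contains the one-fluid case of \cite[Theorem~1.2]{CWW}. Craig \cite{Craig} excluded irrotational gravity waves of one sign by the maximum principle. We use the momentum equation instead, and part (a) requires no localization of the vorticity.

\begin{remark}
We do not treat vortex sheets. Theorem~\ref{asym} says nothing when $c=0$, when $c^4=4g\sigma$, or when $n=3$ and $c^4>4g\sigma$; there the conditional theorem of \cite{CWW} remains available. We also do not know whether the assumption $\eta\in L^2$ in (c) is needed at speeds other than $c^4=\frac{16}3g\sigma$.
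\end{remark}

\section{Existence of waves with slow decay}\label{sec exist}

In this section $n=2$, and we identify $\R^2$ with $\mathbb C$.

\subsection{Change of variables}\label{conformal}
Let $\zeta=\alpha+i\beta$ range over the lower half-plane. Given a real $y\in C^s_\bdd(\R)$, let $z(\zeta)$ be holomorphic, with $\im z-\beta$ the bounded harmonic extension of $y$. Then
\[
z'=1+w,\qquad w=|D|y+iy'\quad\text{on }\R.
\]
Suppose that $z$ is a conformal map onto $\Omega$, and define $b$ by
\begin{equation}\label{bdef}
(U_1-iU_2)\circ z=-c\,\frac{1+b}{1+w}.
\end{equation}
The kinematic condition says that $b$ is real on $\R$. On $S$ we have $-\nabla\cdot N=\kappa:=\im((1+\bar w)w')/|1+w|^3$. Hence, if $\cB=0$ on $S$, the dynamic condition is equivalent to
\begin{equation}\label{eq}
\ell(D)y=F:=\cN-\frac{c^2}2\,\frac{2b+b^2}{|1+w|^2}\qquad\text{on }\R,
\end{equation}
where
\[
\cN:=-\frac{c^2}2\Big(\frac1{|1+w|^2}-1+2\re w\Big)+\sigma(\kappa-\im w')
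\]
is a smooth function of $(w,w')$ that vanishes to second order at the origin. We denote its quadratic and cubic parts by $\cN_2$ and $\cN_3$.

For the rest of the section, let $m=1,2,3$ in parts (a), (b), (c) of Theorem~\ref{exist}. After rescaling length and time,
\[
\sigma=1,\qquad g=m,\qquad c^2=m+1,\qquad\ell(\xi)=(|\xi|-1)(|\xi|-m).
\]
We work with a small parameter $\varepsilon>0$, and constants are independent of it unless we say otherwise.

\subsection{Vortex pairs}
Let $y$ be even and $\|w\|_\infty\le\varepsilon^{1/2}$. We take
\[
b(\zeta)=\sum_l\frac{2\Gamma_ld_l}{\zeta^2+d_l^2}
\]
with $\Gamma_l$ real and $d_l>0$ distinct. Then \eqref{bdef} describes a flow that is irrotational except for point vortices of strength $2\pi c\Gamma_l$ at $z(-id_l)$. Expanding at these poles turns \eqref{advect} into the Kirchhoff--Routh conditions (compare \cite{DZ})
\begin{equation}\label{KR}
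1+\frac{\Gamma_l}{2d_l}-\Gamma_lt_l+\sum_{j\ne l}\frac{2\Gamma_jd_j}{d_j^2-d_l^2}=0,\qquad t_l:=\frac{iz''}{2z'}(-id_l).
\end{equation}
Here $t_l$ is real because $y$ is even, and $|t_l|\lesssim\varepsilon^{1/2}/d_l$ by Cauchy's estimate.

A \emph{pair} $(d,\delta)$ consists of two vortices with $d_\pm=d\pm\delta$. For $m=2,3$ we use one pair, with $d$ and $\delta^2/\varepsilon$ equal to positive constants chosen in Lemma~\ref{ode}. For $m=1$ we use the pair with $d=1$ and $\delta^2=e\varepsilon^3/(8\pi)$. In each case we call this the \emph{shallow} pair. For $m=1$ we also fix $\nu\in(\mu,\mu')$, put $\lambda:=\nu(\nu+1)$, and add the \emph{deep} pair $(1/\varepsilon,\sqrt{\lambda/32})$.

\begin{lemma}[Vortex strengths]\label{pairs}
For small $\varepsilon$, the system \eqref{KR} has a unique solution, which depends continuously on the $t_l$. On $\R$, the contribution of a pair $(d,\delta)$ to $b$ is
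\[
-8\frac{\delta^2}{d^2}\,(V+\varepsilon^{1/2}\tilde V)\Big(\frac\alpha d\Big),\qquad V(X):=\frac{X^2-1}{(X^2+1)^2},
\]
where $|\tilde V^{(j)}(X)|\le C_j\jb X^{-2-j}$ for all $j$.
\end{lemma}

\begin{proof}
The two equations belonging to a pair are
\[
1\pm\frac{\Gamma_\pm}{2\delta}+\frac{\Gamma_\pm}{2d}+\frac{\Gamma_\mp}{2d_\mp}-\Gamma_\mp t_\mp+f_\mp=0,
\]
where $f_\mp$ comes from the other pair, if there is one. Every pair has $\delta/d\lesssim\varepsilon^{1/2}$. In the unknowns $\mp\Gamma_\pm/(2\delta)$, the matrix of the whole system is therefore the identity plus $O(\varepsilon^{1/2})$. Thus $\Gamma_\pm=\mp2\delta(1+O(\varepsilon^{1/2}))$. When $m=1$, the difference $f_+-f_-$ is $O(\varepsilon^3\delta)$ at the shallow pair and $O(\varepsilon^{7/2})$ at the deep pair. Subtracting the two equations now gives $\Gamma_++\Gamma_-=O(\varepsilon^{1/2}\delta^2/d)$. The formula follows by Taylor expansion in $d$, since $\partial_d\big(2d/(\alpha^2+d^2)\big)=2d^{-2}V(\alpha/d)$.
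\end{proof}

From now on $(d,\delta)$ is the shallow pair. We write $b_{\rm s}$ and $b_*$ for the contributions of the shallow and deep pairs, and set
\[
b_0:=-8(\delta/d)^2V(\alpha/d),\qquad F_0:=-c^2b_0,\qquad\text{so that}\quad\hat F_0(\xi)=-8\pi c^2\delta^2|\xi|e^{-d|\xi|}.
\]

\subsection{Amplitude equations}
To leading order, $y$ will be the sum of $2\re(A_je^{ij\alpha})$ over $j\in J:=\{1,m\}$. Let $J':=\{2,4,6\}$ if $m=3$, and $J':=\emptyset$ otherwise. Regard $\cN$ as a function of $v:=\bar w$ and $Dv$, and substitute for these the expressions
\begin{equation}\label{plane}
2\sum_{j\in J\cup J'}jA_je^{ij\alpha},\qquad2\sum_{j\in J\cup J'}j^2A_je^{ij\alpha}.
\end{equation}
Count $A_j$ as having degree one for $j\in J$ and two for $j\in J'$, and write the terms of degree at most $\max(m,2)$ as $\sum_lG_le^{il\alpha}$. For even $l$, the coefficient $G_l$ is quadratic in $A:=(A_j)_{j\in J}$ and $\bar A$. We set $A_l:=G_l/\ell(l)$ for $l\in J'$. If $m=1$, then $G_1=0$. If $m=2,3$, Appendix~\ref{coeff} shows that $G_j=\partial\cH/\partial\bar A_j$ for $j\in J$, where
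\begin{equation}\label{ham}
\cH=\begin{cases}-6\re(\bar A_1^2A_2),&m=2,\\[2pt]
-\frac{77}4|A_1|^4-69|A_1|^2|A_3|^2+\frac{783}{20}|A_3|^4-123\re(\bar A_1^3A_3),&m=3.\end{cases}
\end{equation}

Put $L_1(\xi):=\xi^2$ and $Q_1:=-\lambda\varepsilon^2V(\varepsilon\alpha)A_1$ if $m=1$. Put $L_j(\xi):=\ell'(j)\xi$ and $Q_j:=G_j$ if $m=2,3$. The amplitude equations are
\begin{equation}\label{amp}
L_j(D)A_j=Q_j+h_j+\hat F_0(j)\delta_0\quad\text{on }\R,\qquad j\in J,
\end{equation}
where $\delta_0$ is the Dirac mass and $h$ is an error term. Both $A$ and $h$ are given on $[0,\infty)$ and extended by $f(-\alpha)=\overline{f(\alpha)}$. So \eqref{amp} is an ordinary differential equation on $[0,\infty)$ with the boundary conditions
\begin{equation}\label{bc}
\begin{aligned}
&\im A_1(0)=0,\quad\re A_1'(0)=\varepsilon^3&&\text{if }m=1,\\
&2\ell'(j)\im A_j(0)=\hat F_0(j)\quad(j\in J)&&\text{if }m=2,3.
\end{aligned}
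\end{equation}

We measure sizes by the following weights, where $a:=1/(m-1)$ for $m=2,3$:
\[
\begin{array}{c|cccc}
&X&E_1&E_2&E_3\\\hline
m=1&\varepsilon\alpha&\varepsilon^2\jb X^{-\mu}&\varepsilon^3\jb X^{-2}&\varepsilon^{5/2}\jb X^{-2}E_1+\varepsilon^{7/2}K^2\\
m=2,3&\varepsilon^{m-1}\alpha&\varepsilon\jb X^{-a}&E_1^m+\varepsilon K&E_1E_2+\varepsilon^{3/2}K^2
\end{array}
\]
Here $K=\jb\alpha^{-2}$. Let also $E_0:=\jb X^{-2}$ for $m=1,2$ and $E_0:=\jb X^{-1}$ for $m=3$. Then $E_2\lesssim E_1$. Up to constants, convolution with $K$ preserves $E_0$ and $E_2$, and convolution with $K^5$ preserves all four weights and $E_1E_2$.

\begin{lemma}[Amplitudes]\label{ode}
The constants defining the shallow pair can be chosen so that the following holds for small $\varepsilon$. For each continuous $h$ on $[0,\infty)$ with $|h|\le\varepsilon^{-1/4}E_3$, there is a solution $A=A[h]$ of \eqref{amp} with
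\[
|A|\lesssim E_1,\qquad|A'|\lesssim E_2\qquad\text{for }\alpha>0.
\]
The map $h\mapsto A[h]$ is continuous for locally uniform convergence. If $m=2,3$, then
\begin{equation}\label{tail}
A_j=\varepsilon B_j^*e^{ij\phi}(1+X)^{-a+ij\vartheta}(1+o(1))\qquad\text{as }\alpha\to\infty,
\end{equation}
with $\phi,\vartheta$ real and $B_j^*\ne0$. For $m=2$ we have $\vartheta=0$ and $B^*=(\sqrt2/6,\,i/6)$.
\end{lemma}

\begin{proof}
\emph{The case $m=1$.} With $A_1=\varepsilon^2B(X)$ and $H=\varepsilon^{-4}h$, the problem is
\begin{equation}\label{Beq}
B''=\lambda VB-H,\qquad\im B(0)=0,\quad\re B'(0)=1.
\end{equation}
Here $|H|\le\varepsilon^{1/4}H_\mu$, where $H_\mu:=\jb X^{-\mu-2}+\varepsilon^{-1}\jb{X/\varepsilon}^{-4}$. The homogeneous equation has a regular singular point at infinity, with real solutions $B_-\sim X^{-\nu}$ and $B_+\sim X^{\nu+1}$.

We claim that $B_-(0)$ and $B_-'(0)$ are nonzero. The function $Z(\theta):=B_-(\tan\theta)\cos\theta$ solves the P\"oschl--Teller equation
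\[
-Z''+\lambda Z/\cos^2\theta=(1+2\lambda)Z\qquad\text{on }(-\pi/2,\pi/2).
\]
If the claim failed, $Z$ would be even or odd, hence $O(\cos^{\nu+1}\theta)$ at both ends, and so an eigenfunction. The eigenfunctions with no zero and with one zero are $\cos^{\nu+1}\theta$ and $\sin\theta\cos^{\nu+1}\theta$. The two lowest eigenvalues are therefore $(\nu+1)^2$ and $(\nu+2)^2$. But $1+2\lambda=\nu^2+(\nu+1)^2$ lies strictly between them, because $0<\nu<3$. This proves the claim.

A particular solution of the equation in \eqref{Beq} is a constant multiple of
\begin{equation}\label{voc}
B_-(X)\int_0^XB_+H+B_+(X)\int_X^\infty B_-H .
\end{equation}
The second term of $H_\mu$ has bounded integral and is at most $X^{-4}$ for $X\ge1$. Since $\mu<\nu$, the function \eqref{voc} is thus $O(\jb X^{-\mu})$, with derivative $O(\jb X^{-\mu-1})$. By the claim, adding a unique complex multiple of $B_-$ achieves the boundary conditions.

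\emph{The cases $m=2,3$.} With $A=\varepsilon B(X)$ and $H=\varepsilon^{-m}h$, we have
\[
\ell'(j)DB_j=\frac{\partial\cH}{\partial\bar B_j}(B)+H_j,\qquad\|H\|:=\int_0^\infty(1+X)^{a+1/4}|H|\,dX\lesssim\varepsilon^{1/4},
\]
where $\ell'(m)=-\ell'(1)=m-1$. For $H=0$, both $\cH$ and $I:=|B_1|^2-m|B_m|^2$ are conserved. Put $\rho:=|B_m|$ and $\theta:=\arg(\bar B_1^mB_m)$. On $\{I=0\}$,
\[
\cH=-12\rho^3\cos\theta\quad(m=2),\qquad\cH=-\big(\tfrac{3411}{10}+369\sqrt3\cos\theta\big)\rho^4\quad(m=3).
\]
As $3411/10<369\sqrt3$, in both cases $\cH$ vanishes at exactly one angle $\theta_0\in(0,\pi)$, and the cone $\{I=0,\ \theta=\theta_0\}$ is invariant. On it, $\rho'=-C\rho^m$ with $C$ a positive multiple of $\sin\theta_0$, and $(\arg B_1)'$ is a constant multiple of $\rho^{m-1}$. This gives the solutions
\[
B_j=B_j^*e^{ij\phi}(1+X)^{-a+ij\vartheta},\qquad\phi\in\R.
\]
For $m=2$ we have $\theta_0=\pi/2$, $C=6$, and $\arg B_1$ constant, which gives the stated values.

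Next we fit the boundary conditions. Let $f_j(\phi):=\im(B_j^*e^{ij\phi})$. The function $f_1$ is positive on an open interval of length $\pi$, in which $f_m$ has a simple zero. Close to that zero we can find $\phi_0$ at which
\[
-f_1<f_m<0,\qquad f_1f_m'-f_1'f_m\ne0 .
\]
Condition \eqref{bc} asks that $\im B(0)$ equal $4\pi ac^2(\delta^2/\varepsilon)(e^{-d},-me^{-md})$. We fix $d>0$ and $\delta^2/\varepsilon>0$ so that this vector is $(f_1,f_m)(\phi_0)$.

For general $H$, set $t:=\log(1+X)$ and $B_j=e^{ij\phi}e^{(-a+ij\vartheta)t}(B_j^*+\gamma_j(t))$. Then
\[
\dot\gamma_j=\Phi_j(\gamma)+\frac i{\ell'(j)}e^{-ij\phi}e^{(1+a-ij\vartheta)t}H_j,
\]
where $\Phi$ is a polynomial map of $\R^4$ with $\Phi(0)=0$. Let $\tau:=(ijB_j^*)_{j\in J}$. Invariance under changes of $\phi$ and under translations in $X$ shows that $\tau$ and $-aB^*+\vartheta\tau$ are eigenvectors of $\Phi'(0)$, with eigenvalues $0$ and $-1$. When $H=0$, the quantities $e^{-2at}I(B^*+\gamma)$ and $e^{-(m+1)at}\cH(B^*+\gamma)$ are constant. Since $dI$ and $d\cH$ are nonzero at $B^*$, the other two eigenvalues are $2a$ and $(m+1)a$.

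It follows that $\partial_t-\Phi'(0)$ maps the Banach algebra $e^{-t/4}W^{1,1}(0,\infty)$ onto $e^{-t/4}L^1$, with kernel spanned by $e^{-t}(-aB^*+\vartheta\tau)$. This kernel and the variation of $\phi$ move $\im B(0)$ in the directions $-af+\vartheta f'$ and $f'$, which are independent at $\phi_0$. The forcing term has norm $O(\|H\|)$ in $e^{-t/4}L^1$. The implicit function theorem therefore gives a solution $(\phi,\gamma)$ near $(\phi_0,0)$ of the equation and the boundary conditions, depending continuously on $H$. This proves \eqref{tail} and $|A|\lesssim E_1$. The equation then gives $|A'|\lesssim E_1^m+|h|\lesssim E_2$.

In all cases, continuity in $h$ follows by dominated convergence.
\end{proof}

\subsection{The fixed point problem}
Fix a real even $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$, and let $\chi_l:=\chi(\cdot-l)$. For a constant $C_0$ to be chosen, let $\mathcal K$ be the set of pairs $(r,h)$, with $r$ real and even on $\R$ and $h$ continuous on $[0,\infty)$, such that
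\[
|r|_{5/2}\le E_0,\qquad|r'|_{3/2}+\big||D|r\big|_{3/2}\le C_0E_2,\qquad|h|\le\varepsilon^{-1/4}E_3 .
\]
This is a closed convex subset of $C^2_{\rm loc}\times C^0_{\rm loc}$. Given $(r,h)\in\mathcal K$, let $A=A[h]$ and
\[
y:=r+\sum_{j\in J\cup J'}y_j,\qquad y_j:=2\re\chi_j(D)(e^{ij\alpha}A_j).
\]
Then $y$ is even and $|w|_{3/2}\lesssim E_1+C_0E_2$. So Lemma~\ref{pairs} determines $b$, and with it the function $F$ in \eqref{eq}.

For $j\in J$, the symbol $q_j(\xi):=\ell(\xi)/L_j(\xi-j)$ is smooth and nonzero near the support of $\chi_j$, and $q_j(j)=1$. Set
\[
\psi_0:=\frac{1-\sum_{J}\chi_j(|\xi|)^2}{\ell},\qquad\hat r_0:=\frac{\hat F_0-\sum_J\hat F_0(j)(\chi_jq_j)(|\xi|)}{\ell}.
\]
Both are smooth at the zeros of $\ell$. For $m=1$ this uses $\hat F_0'(1)=0$, which is why we took $d=1$. As $\hat r_0/\delta^2$ does not depend on $\varepsilon$, the functions $r_0$ and $|D|r_0$ are $O(\delta^2K)=O(E_2)$, with all their derivatives. Define $(\tilde r,\tilde h)$ by
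\begin{equation}\label{map}
\tilde r:=\psi_0(D)(F-F_0)+r_0-\sum_{l\in J'}y_l,\qquad
e^{ij\alpha}(Q_j+\tilde h_j):=\frac{\chi_j}{q_j}(D)(F-F_0).
\end{equation}
If $(\tilde r,\tilde h)=(r,h)$, then \eqref{amp} gives
\[
\ell(D)y_j=\chi_j(|D|)^2(F-F_0)+\hat F_0(j)(\chi_jq_j)(|D|)\delta_0\qquad(j\in J).
\]
Adding $\ell(D)$ applied to the first equation in \eqref{map}, we obtain \eqref{eq}.

\begin{lemma}\label{fixed}
If $C_0$ is large and $\varepsilon$ is then small, the map \eqref{map} has a fixed point in $\mathcal K$. For $m=1$, it satisfies
\begin{equation}\label{refined}
|\tilde h|\lesssim K^5*\big(\varepsilon^{5/2}\jb X^{-2}|A_1|\big)+\varepsilon^5\jb X^{-4}+\varepsilon^{7/2}K^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Estimate of $\tilde h$.} In this step constants may depend on $C_0$. The jump of $A$ at $0$ vanishes if $m=1$ and is $O(\varepsilon)$ otherwise. Hence $K^5*|A'|\lesssim E_2$, with $A'$ regarded as a measure. By Lemma~\ref{mult}(c), $v$ and $Dv$ equal the expressions \eqref{plane} up to $O(E_2)$. Therefore
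\begin{equation}\label{Nexp}
\cN=\sum_lG_le^{il\alpha}+O(E_1E_2),\qquad K^5*|G_l'|\lesssim E_1E_2 .
\end{equation}
The symbol $\chi_j/q_j$ equals $1$ at $j$ and vanishes at all other integers. Lemma~\ref{mult}(c) thus gives $(\chi_j/q_j)(D)\cN=G_je^{ij\alpha}+O(E_1E_2)$.

Let $m=2,3$. Then $F-F_0-\cN=-c^2(b_{\rm s}-b_0)+O(\varepsilon KE_1)$. By Lemmas~\ref{pairs} and~\ref{mult}(c), the multiplier sends $b_{\rm s}-b_0$ to $O(\varepsilon^{3/2}K^2)$. Hence $|\tilde h|\lesssim E_3$.

Let $m=1$. Since $E_1^2\lesssim E_2$, the remainder in \eqref{Nexp} and the derivatives $G_l'$ are in fact $O(E_2|A_1|+E_2^2)$. We have $|b_{\rm s}|\lesssim E_2$ and $4b_*=-\lambda\varepsilon^2(V+\varepsilon^{1/2}\tilde V)(X)$, while $|w|\lesssim|A_1|+E_2$. Up to errors $O(\varepsilon^{5/2}\jb X^{-2}|A_1|+\varepsilon^5\jb X^{-4})$, it follows that
\[
F-F_0-\cN=4b_*\re w-(2b_*+b_*^2)-2(b_{\rm s}-b_0),\qquad4b_*\re w=2\re(Q_1e^{i\alpha}).
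\]
The derivative $Q_1'$ obeys the same bound as these errors. By Lemma~\ref{mult}(c), $\chi_1(D)$ sends $2b_*+b_*^2$ to $O(\varepsilon^5\jb X^{-4})$ and $b_{\rm s}-b_0$ to $O(\varepsilon^{7/2}K^2)$. This proves \eqref{refined}, and again $|\tilde h|\lesssim E_3$.

\emph{Estimate of $\tilde r$.} Define
\[
F_1:=-2b_*\quad(m=1),\qquad F_1:=0\quad(m=2),\qquad F_1:=\sum_{l\text{ even}}\chi_l(D)(e^{il\alpha}G_l)\quad(m=3).
\]
We claim that
\begin{equation}\label{F1}
|F-F_0-F_1|_{1/2}\le\big(C+C(C_0)\varepsilon\big)E_2,
\end{equation}
with $C$ independent of $C_0$. The terms containing $b$ are bounded by Lemma~\ref{pairs}. For $m=1,2$ it then suffices to note that $|\cN|_{1/2}\lesssim(E_1+C_0E_2)^2$. For $m=3$, let $w_1$ be the part of $w$ that comes from $y_1+y_3$. Then $|w-w_1|_{3/2}\lesssim E_1^2+C_0E_2$, so that $|\cN-\cN_2(w_1)|_{1/2}\le CE_1^3+C(C_0)E_1E_2$. The function $\cN_2(w_1)-F_1$ is $O(E_1E_2)$ by Lemma~\ref{mult}(c). Its spectrum lies in $[-7,7]$, so the same bound holds for its derivatives. This proves \eqref{F1}. By Lemma~\ref{mult}(a), the function $\psi_0(D)(F-F_0-F_1)+r_0$ is $O(E_2)$ in all the norms defining $\mathcal K$.

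It remains to treat $\psi_0(D)F_1-\sum_{J'}y_l$. If $m=1$, then $b_*=O(\varepsilon^2E_0)$, while $b_*'$ and $|D|b_*$ are $O(E_2)$ with all derivatives, by scaling. This suffices. If $m=3$, the terms of $\psi_0(D)F_1$ with $l\ne0$ cancel $\sum_{J'}y_l$ up to $O(E_1E_2)$, because $\psi_0(l)=1/\ell(l)$. This error has compact spectrum away from $0$, so it is harmless.

The remaining term is $\psi_0(D)G$, where $G:=\chi(D)G_0$. Here $G=O(E_1^2)$, and its derivatives are $O(E_1E_2)$. We need $|D|G=O(E_2)$; bounds on the derivatives then follow, as $G$ has compact spectrum. Fix $\alpha$ and put $T:=1/E_1(\alpha)$, so that $T^2\simeq\varepsilon^{-2}+|\alpha|$. Write
\[
|D|G(\alpha)=\frac1\pi\,{\rm p.v.}\int\frac{G(\alpha)-G(\alpha')}{(\alpha-\alpha')^2}\,d\alpha' .
\]
For $|\alpha-\alpha'|\le T$ we have $E_1(\alpha')\simeq1/T$. This region therefore contributes at most a constant times
\[
E_1E_2(\alpha)+\int_{|\alpha-\alpha'|\le T}\frac{E_2(\alpha')}{T\jb{\alpha-\alpha'}}\,d\alpha'\lesssim E_2+K*E_2\lesssim E_2 .
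\]
Since $|G(\alpha')|\lesssim(\varepsilon^{-2}+|\alpha'|)^{-1}$, the rest contributes $O(T^{-3}+T^{-4}\log T)=O(E_2)$.

\emph{Conclusion.} For $\varepsilon$ small depending on $C_0$, we have shown that
\[
|\tilde r|_{5/2}\le C\varepsilon E_0,\qquad|\tilde r'|_{3/2}+\big||D|\tilde r\big|_{3/2}\le CE_2,\qquad|\tilde h|\le C(C_0)E_3 .
\]
Take $C_0\ge C$ and then $\varepsilon$ small, so that $\mathcal K$ is mapped into itself. For fixed $\varepsilon$, the functions $\tilde h$ are uniformly Lipschitz on $[0,\infty)$, so the image is relatively compact. Along a convergent sequence in $\mathcal K$, the functions $A$, $w$, $w'$, $b$, and $F$ converge boundedly and locally uniformly. The images then converge as distributions, and hence in $\mathcal K$. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem~\ref{exist}]
Take the solution $y$ of \eqref{eq} given by Lemma~\ref{fixed}, and normalize $\re z(0)=0$. Both $y$ and $w$ are $O(\varepsilon)$. Thus $\re z'>1/2$, and $z$ maps the half-plane conformally onto the region below the graph of an even $\eta\in C^{5/2}_\bdd$. Define $u$ by \eqref{bdef} and $P$ by $\cB=0$. Then \eqref{euler} holds, and \eqref{KR} gives \eqref{advect}. Moreover $(u_1-iu_2)\circ z=c(w-b)/(1+w)$ tends to zero at infinity. If $m=1,2$, then $y\in H^1$, so $w$ is square integrable over the half-plane and the energy is finite.

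As $\alpha\to\infty$, we have $x_1/\alpha\to1$ and
\[
y=2\re\sum_{j\in J}A_je^{ij\alpha}+O(E_0).
\]
Together with \eqref{tail}, this proves (c). It also proves (b), because $x_1-\alpha$ has a limit when $y\in H^1$. For $m=1$ it gives $\eta=O(|x_1|^{-\mu})$.

Suppose finally that $m=1$ and $\eta=O(|x_1|^{-\mu'})$. Then $y_1=y-r=O(|\alpha|^{-\mu'})$. Apply a multiplier in $C_c^\infty(0,\infty)$ that equals $1$ on the support of $\chi_1$. By Lemma~\ref{mult}(c), we find that $\Lambda:=\sup\jb X^{\mu'}|B|$ is finite, where $B$ is as in \eqref{Beq}. Now \eqref{refined} gives $|H|\lesssim\varepsilon^{1/2}(1+\Lambda)H_{\mu'}$. Because $\mu'>\nu$, no nonzero homogeneous solution is $O(X^{-\mu'})$. So $B$ is the particular solution obtained from \eqref{voc} on replacing $\int_0^X$ by $-\int_X^\infty$. Hence
\[
\Lambda+|B'(0)|\lesssim\varepsilon^{1/2}(1+\Lambda).
\]
For small $\varepsilon$ this contradicts $\re B'(0)=1$.
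\end{proof}

\section{Asymptotic properties}\label{sec asym}

Throughout this section we consider a solitary wave with $c>0$, and with $\omega\in L^1$ if $n=3$.

\subsection{Support of the vorticity}
Far from the origin, every streamline escapes to infinity. This leaves no room for vorticity.

\begin{lemma}\label{support}
Outside a bounded set, $\omega=0$ and $\cB=0$. If $n=2$, then $\cB=0$ on all of $S$.
\end{lemma}

\begin{proof}
Choose $R_0$ so large that $|u|\le c/4$ for $|x|\ge R_0$.

Let $n=2$, and write $U=\nabla^\perp\Psi$ with $\Psi=0$ on $S$. Then $\nabla\cB=\omega\nabla\Psi$. Letting vertical translates of $S$ approach $S$, we see that $\cB$ is constant on $S$. For $|x|\ge R_0$ we have $\partial_2\Psi\ge c/2$. Hence, for large $C$, the map $(x_1,\Psi)$ is a diffeomorphism from the complement in $\Omega$ of a bounded set onto $\{|x_1|>R_0,\ \Psi<0\}\cup\{\Psi<-C\}$. In these coordinates $\partial\cB/\partial x_1=0$. So $\cB=f(\Psi)$ and $\omega=f'(\Psi)$ for $x_1>R_0$, with $f$ Lipschitz. For $\theta_1\in C_c^\infty(\R)$ and $\theta_2\in C_c^\infty(-\infty,0)$,
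\[
\int\omega\,\theta_1(x_1-T)\theta_2(\Psi)\,dx=-\int u\cdot\nabla^\perp\big(\theta_1(x_1-T)\theta_2(\Psi)\big)\,dx\to0\qquad\text{as }T\to\infty .
\]
The left side tends to $c^{-1}\int\theta_1\int f'\theta_2$, so $f'=0$. The same holds for $x_1<-R_0$. Thus $\cB$ is constant and $\omega=0$ outside a bounded set.

Let $n=3$. Suppose that $f\ge0$ is integrable and locally bounded on $\overline\Omega\setminus B_{R_0}$, with $\nabla\cdot(fU)=0$ in the interior. We claim that $f=0$ for $|x|>4R_0$. As $U$ is continuous and tangent to $S$, cutting off near $S$ and near infinity gives $\int fU\cdot\nabla\varphi=0$ for all bounded Lipschitz $\varphi$ vanishing near $\overline{B_{R_0}}$. Take $\varphi=\arctan\big((\pm x_1+|x|/2-2R_0)^+\big)$. Since $\mp U\cdot\nabla(\pm x_1+|x|/2)\ge c/8$, the claim follows.

Now $\nabla\cB\in L^1$, so $\cB-\cB_\infty\in L^{3/2}$ for some constant $\cB_\infty$, by Sobolev's inequality. Since $U\cdot\nabla\cB=0$, the claim applies to $f=|\cB-\cB_\infty|^{3/2}$. Outside a ball we therefore have $U\times\omega=0$, that is, $\omega=\lambda U$ with $\lambda\in L^1\cap L^\infty$ and $\nabla\cdot(\lambda U)=0$. Bounded solutions of the transport equation along a divergence free $W^{1,1}_{\rm loc}$ field are renormalized \cite{DL}, so $\nabla\cdot(|\lambda|U)=0$. The claim, with a larger $R_0$, gives $\omega=0$ outside a ball.

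In both dimensions, $\sigma\nabla\cdot N$ tends at infinity to the constant value of $\cB$. Its averages over unit balls tend to zero, because $\nabla\eta\to0$. So the constant is zero.
\end{proof}

\subsection{Splitting of $u$}\label{split}
Modify $u$ in $\Omega\setminus\Omega'$ by cutting off the singular terms of its stream function, so that it becomes H\"older continuous and stays divergence free. Choose $\varsigma\in C_c^\infty(\R)$ with $\varsigma(0)=1$ and $\|\varsigma'\|_\infty\|\eta\|_\infty\le1/2$. Then $\Theta(x):=(x',x_n+\eta(x')\varsigma(x_n))$ maps the lower half-space onto $\Omega$. Put
\[
v:=(\nabla\Theta)^{T}u\circ\Theta,\qquad\tilde v:=\det(\nabla\Theta)(\nabla\Theta)^{-1}u\circ\Theta,\qquad Y:=c\,(\eta\varsigma'e_1-\varsigma\,\partial_1\eta\,e_n),
\]
where $\nabla\Theta$ is the Jacobian matrix. Both $\tilde v$ and $Y$ are divergence free, with normal trace $-c\,\partial_1\eta$. By Lemma~\ref{support}, $v$ is curl free outside a half-ball. That region is simply connected, so $v=\nabla\varphi+v_0$ with $v_0$ of compact support. The fields $Y$ and $Z:=v_0+\tilde v-v$ are supported in a strip $\{-d_0\le x_n\le0\}$, and $\tilde v-v=O\big((|\eta|+|\nabla\eta|)|v|\big)$.

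Let $\cT$ be the operator $\nabla\Delta^{-1}\nabla\cdot$, applied after reflecting a vector field in $\{x_n=0\}$. Its kernel is homogeneous of degree $-n$, and so it is integrable at infinity on strips. The field $\nabla\varphi+Z-Y$ is divergence free with zero normal trace. By Liouville's theorem,
\begin{equation}\label{rep}
v=v_0+\cT(Y-Z).
\end{equation}
Let $[G](x')$ denote either the $C^{1/2}$ norm or the $L^2$ norm of $G$ on $B_1(x')\times(-d_0-1,0)$. For $G$ supported in the strip, local estimates for the Neumann problem and the decay of the kernel give
\begin{equation}\label{Test}
[\cT G]\lesssim K*[G],\qquad|\cT G(x)|\lesssim\int\frac{[G](y')}{\jb{x-(y',0)}^n}\,dy'\quad\text{for }x_n\le-d_0-1 .
\end{equation}
In this section we use the $C^{1/2}$ norm.

\begin{lemma}\label{todipole}
If $|\eta|_s\lesssim K$ and $|\nabla\eta|_{s-1}\lesssim\jb{x'}^{-n-1}$, then \eqref{dipole} holds.
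\end{lemma}

\begin{proof}
By \eqref{rep}, \eqref{Test}, and Lemma~\ref{mult}(d), we have $[v]\lesssim K$. Hence $[Z]$, $[Y_n]$, and $[\partial_1Y_1]$ are $O(\jb{x'}^{-n-1})$, while $Y_1=O(K)$. Fix $x$ with $\rho:=|x|$ large. Using smooth cutoffs on the scale $\rho$, split $G:=Y-Z$ into three pieces, supported in $B_{\rho/2}(0)$, in $B_{\rho/4}(x)$, and outside $B_{\rho/4}(0)\cup B_{\rho/8}(x)$.

The third piece contributes $O(\rho^{-n-1})$ to $\cT G(x)$. By \eqref{Test}, so does the second, apart from its term $Y_1e_1$. For that term we let the divergence fall on $Y_1$ and the cutoff. The remaining kernel has degree $1-n$, and we obtain $O(\rho^{-n-1}\log\rho)$. In the first piece we freeze the kernel at the source point $0$ and replace the integral of the piece by $\int G$, again at a cost $O(\rho^{-n-1}\log\rho)$. The reflection cancels the vertical component of $\int G$. What remains is $\nabla(p\cdot x/|x|^n)$ with $p$ horizontal.

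Passing from $v$ to $u$ changes this by $O(\rho^{-2n})$. Finally, $\cB=0$ gives $g\eta=cu_1-\frac12|u|^2-\sigma\nabla\cdot N$ far out on $S$, and the formula for $\eta$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}(a)]
Let $E:=|\eta|_{5/2}+[v]$, which tends to zero at infinity. On $\{x_n=0\}$ we have $v_1=u_1+u_n\partial_1\eta$ and $(\cT Y)_1=cD_1^2|D|^{-1}\eta$. So Lemma~\ref{support} and \eqref{rep} give
\[
\big(g+\sigma|D|^2-c^2D_1^2|D|^{-1}\big)\eta=G-c(\cT Z)_1,\qquad|G|_{1/2}+[Z]\lesssim E^2+K^2 .
\]
Since $c^4<4g\sigma$, the symbol on the left is comparable to $\jb\xi^2$, and its reciprocal is admissible of order $-2$ in the sense of Appendix~\ref{app mult}. Hence $E\lesssim K*E^2+K$, and Lemma~\ref{mult}(d) gives $E\lesssim K$. Now $G$ and $Z$ are $O(K^2)$, so $Z$ has a finite first moment. By the splitting used in Lemma~\ref{todipole}, the trace of $(\cT Z)_1$ is, for large $|x'|$, a smooth homogeneous function of degree $-n$ plus a term that is $O(|x'|^{-n-1})$ in $C^{1/2}$. Lemma~\ref{mult}(b) gives $|\nabla\eta|_{3/2}\lesssim\jb{x'}^{-n-1}$, and Lemma~\ref{todipole} applies.
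\end{proof}

\subsection{Two-dimensional waves above the minimum speed}
Let $n=2$ and $c^4>4g\sigma\ge0$. We first put the wave in the form of Section~\ref{conformal}. Let $\tilde\eta$ be the bounded harmonic function in $\Omega$ equal to $\eta$ on $S$. It tends to zero at infinity, by comparison with the Poisson kernel of a point above $S$, and Schauder estimates bound it in $C^{s+1/4}$. The function $x_2-\tilde\eta$ is negative and harmonic in $\Omega$ and vanishes on $S$. It is therefore the imaginary part of a conformal map of $\Omega$ onto the lower half-plane. The derivative of this map tends to $1$ at infinity, and by Hopf's lemma it has no zero in $\overline\Omega$. Let $z$ be the inverse map and $y(\alpha):=\eta(\re z(\alpha))$. Then \eqref{eq} holds, and
\[
E:=|y|_s+|w|_{s-1}\to0\qquad\text{as }|\alpha|\to\infty .
\]

The function $b$ of \eqref{bdef} is real and $C^{1/2}$ on $\R$. Near infinity it is holomorphic, by Lemma~\ref{support}, and tends to zero. By reflection it has a Laurent expansion there with real coefficients. The coefficient of $1/\zeta$ vanishes, because the flux of $U$ through an arc joining two points of $S$ is zero. Hence
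\begin{equation}\label{bsym}
b^{(l)}(\alpha)=O(|\alpha|^{-2-l})\qquad\text{as }|\alpha|\to\infty,\text{ for all }l\ge0 .
\end{equation}

\begin{lemma}[Gravity waves]\label{grav}
If $\sigma=0$, then $y\in L^2$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the bounded harmonic extension of $y^2$. The function
\[
\Phi:=g(\partial_\beta\mathcal Y+i\partial_\alpha\mathcal Y)-\frac{c^2w^2}{1+w}
\]
is bounded and holomorphic, and tends to zero as $\beta\to-\infty$. On $\R$ we have $\im\big(w^2/(1+w)\big)=y'(1-|1+w|^{-2})$, while \eqref{eq} reads $c^2(1+b)^2=(c^2-2gy)|1+w|^2$. For large $|\alpha|$ it follows that
\[
f:=\im\Phi=\big((1+b)^{-2}-1\big)(c^2y-gy^2)' .
\]
By \eqref{bsym}, $f$ is integrable, and $f=f_1'+f_2$ with $f_1=O(\jb\alpha^{-2})$ and $f_2=O(\jb\alpha^{-3})$. Since $\Phi$ is the Schwarz integral of $f$,
\[
|\re\Phi(-it)|=\frac1\pi\Big|\int\frac{\alpha f(\alpha)}{\alpha^2+t^2}\,d\alpha\Big|\lesssim t^{-2}.
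\]
Also $w(-it)=O(1/t)$, because $y$ is bounded. Thus $\partial_\beta\mathcal Y(0,-t)=O(t^{-2})$. As $\mathcal Y(0,-t)\to0$, the quantity
\[
\pi t\,\mathcal Y(0,-t)=\int\frac{t^2y^2}{\alpha^2+t^2}\,d\alpha
\]
stays bounded as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}(b)--(d)]
In all three cases we now have $y\in L^2$. The positive zeros $k_j$ of $\ell$ are simple. There is one if $\sigma=0$, and there are two, $k_1<k_2$, if $\sigma>0$. The relation $k_2=2k_1$ holds exactly when $c^4=\frac92g\sigma$. Choose real $\chi_j\in C_c^\infty(0,\infty)$ with disjoint supports and $\chi_j=1$ near $k_j$. In cases (b) and (c), take the supports so narrow that their union contains no sum or difference of two of its points. Put
\[
a_j:=\chi_j(D)y,\qquad y_1:=2\re\sum_ja_j,\qquad r:=y-y_1 .
\]
By \eqref{eq},
\begin{equation}\label{sys}
(D-k_j)a_j=\psi_j(D)F,\qquad r=\psi_0(D)F,
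\end{equation}
where $\psi_j:=(\xi-k_j)\chi_j/\ell$ is in $C_c^\infty$ and $\psi_0:=(1-\sum\chi_j(|\xi|))/\ell$ is admissible of order $\frac12-s$. Moreover
\begin{equation}\label{Fb}
|F+c^2b|_{1/2}\lesssim E^2+K^2,\qquad|\psi_j(D)b|\lesssim K^5,
\end{equation}
the second bound by \eqref{bsym} and Lemma~\ref{mult}(c). Let $\rho:=K*E^2+K$. From \eqref{sys} and Lemma~\ref{mult} we obtain
\begin{equation}\label{Ea}
|r|_s+\big||D|r\big|_{s-1}\lesssim\rho,\qquad E\lesssim\sum_j|a_j|+\rho .
\end{equation}
Since $|a_j|\lesssim K^5*|y|\in L^2$, Lemma~\ref{mult}(d) gives $E\in L^2$, and so $\rho\in L^1$. With $M(t):=\sup_{|\alpha|\ge t}E$, it follows for $t\ge1$ that
\begin{equation}\label{rho}
\sup_{|\alpha|\ge2t}\rho\lesssim M(t)^2+t^{-2}.
\end{equation}
We claim that $M(t)\lesssim t^{-2}$.

In cases (b) and (c), let $w_1:=|D|y_1+iy_1'$. By the choice of supports, $\psi_j(D)\cN_2(w_1)=0$. By \eqref{Ea},
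\[
|F+c^2b-\cN_2(w_1)|\lesssim E^3+E\rho+\rho^2\le(E+\rho)(E^2+\rho).
\]
Therefore $|(e^{-ik_j\alpha}a_j)'|\lesssim K^5*\big((E+\rho)(E^2+\rho)\big)$. Integrate from $\pm\infty$, where $a_j$ vanishes, and use \eqref{Ea} and \eqref{rho}. This gives
\[
M(4t)\lesssim\Big(M(t)+\int_{|\alpha|\ge2t}(E^2+\rho)\,d\alpha\Big)M(t)+t^{-2}.
\]
The factor in parentheses tends to zero. So $M(4t)\le\frac1{32}M(t)+Ct^{-2}$ for large $t$, and the claim follows by iteration.

In case (d) we have $a_j=o(1/|\alpha|)$. Then \eqref{Ea} and \eqref{rho} give $M(2t)\lesssim M(t)^2+o(1/t)$, and hence $M(t)=o(1/t)$. By \eqref{sys} and \eqref{Fb},
\begin{equation}\label{crude}
|(e^{-ik_j\alpha}a_j)'|\lesssim K^5*(E^2+K^2).
\end{equation}
Integrating as before, we see that $\tilde M(t):=\sup_{\tau\ge t}\tau M(\tau)$ satisfies $\tilde M(4t)\lesssim\tilde M(t)^2+1/t$. Since $\tilde M\to0$, this yields $\tilde M\lesssim1/t$, which is the claim.

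Thus $E\lesssim K$ in every case. The bound \eqref{crude} holds in every case too, and also for higher derivatives. So $a_j$ and its derivatives are $O(\jb\alpha^{-3})$. By \eqref{bsym}, \eqref{Fb}, and Lemma~\ref{mult}(b), we have $|r'|_{s-1}\lesssim\jb\alpha^{-3}$. Hence $|y|_s\lesssim K$ and $|y'|_{s-1}\lesssim\jb\alpha^{-3}$. The map $\alpha\mapsto\re z$ is bi-Lipschitz with derivative in $C^{s-1}_\bdd$, so $\eta$ obeys the same bounds. Lemma~\ref{todipole} completes the proof.
\end{proof}

\section{Nonexistence}

Let $W_R(x):=\jb{x/R}^{-n}$, on $\R^n$ and on $\R^{n-1}$. Since $\eta\in C^2_\bdd$, integration by parts gives, for $R\ge1$,
\begin{equation}\label{interp}
\int(\eta^2+|\nabla\eta|^2)W_R\,dx'\lesssim\int|\eta|W_R\,dx'.
\end{equation}
The next lemma comes from testing the momentum equation against a potential flow. The term that is linear in $u$ can then be computed from the kinematic condition alone, whatever the vorticity.

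\begin{lemma}\label{momentum}
For every solitary wave and all large $R$,
\[
\Big|\int\eta W_R\,dx'\Big|\lesssim\frac1R\Big(1+\int|\eta|W_R\,dx'+\int_{\Omega'}|u|^2W_R\,dx\Big).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth, compactly supported, divergence free field that is constant near each point vortex. Then
\begin{equation}\label{weak}
\int_\Omega u\cdot(U\cdot\nabla)\varphi\,dx=\int_S(g\eta+\sigma\nabla\cdot N)\,\varphi\cdot N\,dS .
\end{equation}
This follows from \eqref{euler} once we check that the vortices contribute nothing. Through a circle of radius $\rho$ about $x^i$, with normal $\nu$, the flux of momentum is $\oint\big(U(U\cdot\nu)-\frac12|U|^2\nu+\cB\nu\big)$. On that circle, \eqref{advect} gives $U\cdot\nu=o(1)$ and $|U|^2=C\rho^{-2}+o(\rho^{-1})$. The tangential derivative of $\cB$ is $\pm\omega\,U\cdot\nu=o(1)$. So the flux tends to zero with $\rho$.

Let $\varphi^R:=(Re_n-x)/|x-Re_n|^n$, the gradient of a harmonic function, and take $\varphi:=\partial_R\varphi^R$. Then $|\nabla\varphi|+|\nabla^2\varphi|\lesssim\Lambda:=(R+|x|)^{-n-1}$ for $x_n\le\|\eta\|_\infty$. We have $\varphi_i=\sum_j\partial_j(\delta_{in}\varphi^R_j-\delta_{jn}\varphi_i^R)$, where the antisymmetric potential is $O(|x|^{1-n})$. Truncating this potential shows that \eqref{weak} applies in spite of the unbounded support. Near each vortex we replace the potential by its first order Taylor polynomial, using a fixed cutoff. This changes $\nabla\varphi$ by $O(R^{-n-1})$ on $\Omega\setminus\Omega'$.

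The part of the left side of \eqref{weak} that is quadratic in $u$ is $O(R^{-n-1}+\int_{\Omega'}|u|^2\Lambda)$. Since $\partial_1\varphi=\nabla\varphi_1$, the linear part equals, up to $O(R^{-n-1})$,
\[
-c\int_\Omega u\cdot\nabla\varphi_1\,dx=c^2\int\varphi_1(x',\eta)\,\partial_1\eta\,dx'=-c^2\int\!\!\int_0^\eta\partial_1\varphi_1\,dx_n\,dx'=O\Big(\int|\eta|\Lambda\,dx'\Big).
\]
By the divergence theorem on $S$, the capillary term is
\[
-\sigma\int_SN\cdot(N\cdot\nabla)\varphi\,dS=-\sigma\int(\partial_n\varphi_n-2\nabla\eta\cdot\nabla'\varphi_n)(x',\eta)\,dx'+O\Big(\int|\nabla\eta|^2\Lambda\,dx'\Big).
\]
The first integral on the right is $O(\int|\eta|\Lambda)$. Indeed, $\int\partial_n\varphi_n(x',0)\,dx'=0$, and the term containing $\nabla\eta$ can be integrated by parts as in the previous display. Finally, since $\nabla\cdot(x_n\varphi)=\varphi_n$, the gravitational term is $gI'(R)$, where
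\[
I(R):=\int\!\!\int_0^\eta\varphi_n^R\,dx_n\,dx' .
\]
Altogether,
\[
|I'(R)|\lesssim R^{-n-1}+\int_{\Omega'}|u|^2\Lambda\,dx+\int(|\eta|+|\nabla\eta|^2)\Lambda\,dx' .
\]
We have $I(\infty)=0$ because $\eta\to0$. Integrate from $R$ to $\infty$ and multiply by $R^{n-1}$. The lemma then follows from \eqref{interp}, since $R^{n-1}\varphi^R_n=(1+O(1/R))W_R(x')$ for bounded $x_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mass}]
It is enough to show that
\begin{equation}\label{kin}
\int_{\Omega'}|u|^2W_R\,dx\le o(R)+C\int|\eta|W_R\,dx' .
\end{equation}
Lemma~\ref{momentum} then gives $(1-C/R)\int\eta^\pm W_R\le(1+C/R)\int\eta^\mp W_R+o(1)$, and we conclude by monotone convergence.

In case (a), \eqref{kin} follows by summing over dyadic shells. In case (b) we use Section~\ref{split}, with $[\,\cdot\,]$ the $L^2$ norm. By \eqref{rep}, \eqref{Test}, Lemma~\ref{mult}(d), and \eqref{interp},
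\[
\int\big([v]^2+[Y-Z]^2\big)W_R\,dx'\lesssim1+\int[Y]^2W_R\,dx'\lesssim1+\int|\eta|W_R\,dx' .
\]
This controls $u$ near the surface. For $x_n\le-d_0-1$, \eqref{Test} and the Cauchy--Schwarz inequality give
\[
|v(x)|^2\lesssim\int\frac{[Y-Z]^2(y')}{\jb{x_n}\jb{x-(y',0)}^n}\,dy' .
\]
It remains to check that $\int_{\R^n}\jb{x_n}^{-1}\jb{x-(y',0)}^{-n}W_R(x)\,dx\lesssim W_R(y')$. Without the factor $W_R(x)$ the integral is a finite constant, which handles the set where $W_R(x)\lesssim W_R(y')$. What is left is the region $|x|<|y'|/2$ when $|y'|>R$. It contributes at most $C|y'|^{-n}R^n\int\jb{x_n}^{-1}\jb x^{-n}dx\lesssim W_R(y')$.
\end{proof}

\appendix

\section{Multiplier estimates}\label{app mult}

Call a symbol $\psi$ on $\R^{n-1}$ \emph{admissible of order} $j\in\mathbb Z$ if it is smooth away from $0$ and, for all $l\ge0$,
\[
|\nabla^l\psi|\lesssim|\xi|^{j-l}\quad(|\xi|\ge1),\qquad|\nabla^l(\psi-\psi(0))|\lesssim|\xi|^{1-l}\quad(0<|\xi|\le1).
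\]
Part (d) below is a version of the convolution argument of Bona and Li \cite{BL}.

\begin{lemma}\label{mult}
In {\rm(a)} and {\rm(b)}, let $\psi$ be admissible of order $j$, and let $t>\max(j,0)$ not be an integer.
\begin{enumerate}[label=\rm(\alph*)]
\item $|\psi(D)f|_{t-j}\lesssim K*|f|_t$.
\item Let $t>j+1$ and $f=f_0+f_1$, where $|\nabla^lf_0|\lesssim\jb{x'}^{-n-l}$ for all $l$ and $|f_1|_t\lesssim\jb{x'}^{-n-1}$. Then $|\nabla\psi(D)f|_{t-j-1}\lesssim\jb{x'}^{-n-1}$.
\item Let $n=2$ and $\psi\in C_c^\infty(\R)$, and let $G$ be bounded. Then $\psi(D)G$ and its derivatives are $O(K^5*|G|)$. If $G'$ is a measure, then
\[
|\psi(D)(e^{il\alpha}G)-\psi(l)e^{il\alpha}G|\lesssim K^5*|G'| .
\]
If $G$ is smooth and $\psi=0$ near $0$, then $|\psi(D)G|\lesssim K^5*|G^{(10)}|$.
\item Let $E,G,f\ge0$ be bounded, with $f\to0$ at infinity and $E\le K*(fE)+G$. If $G\lesssim K$, then $E\lesssim K$. If $G\in L^2$, then $E\in L^2$. In any case $\int E^2W_R\lesssim1+\int G^2W_R$, uniformly for $R\ge1$.
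\end{enumerate}
\end{lemma}

\begin{proof}
By a dyadic decomposition in $\xi$, the kernel of $\psi(D)$ is the sum of a compactly supported distribution, convolution with which maps $C^t$ to $C^{t-j}$, and a smooth function $K_1$ with $|\nabla^lK_1|\lesssim\jb{x'}^{-n-l}$. This gives (a), and also (b) except for the term $\nabla(K_1*f_0)$. To estimate that term near $x'$, split $f_0$ with a cutoff at radius $|x'|/2$. Let the gradient fall on $K_1$ for the inner part, and on the outer part of $f_0$ otherwise.

In (c) the kernel is a Schwartz function. For the second bound, write $G(\alpha')-G(\alpha)$ as an integral of $G'$. For the third, divide $\psi$ by $\xi^{10}$.

For (d), splitting the convolution at $|y'|=|x'|/2$ shows that $K*\jb{\cdot/R}^{-q}\lesssim\jb{\cdot/R}^{-q}$ for $0\le q\le n$, uniformly in $R\ge1$. Hence convolution with $K$ is bounded on $L^\infty$, $KL^\infty$, and $L^2$, and uniformly on $L^2(W_R)$. For every $\theta>0$ we have $E\le\theta K*E+G+C_\theta K$. Take $\theta$ small and iterate. The remainder tends to zero because $E$ is bounded, and the Neumann series converges in the space in question.
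\end{proof}

\section{The resonant coefficients}\label{coeff}

We verify \eqref{ham}. With $v=\bar w$, the curvature is $\kappa=-\re\big[(1+v)^{-3/2}(1+\bar v)^{-1/2}Dv\big]$. For $\sigma=1$ this gives
\begin{align*}
\cN_2&=\re\big[-c^2v^2-\tfrac12c^2|v|^2+\tfrac12(3v+\bar v)Dv\big],\\
\cN_3&=\re\big[c^2(v^3+v^2\bar v)-\tfrac18(15v^2+6|v|^2+3\bar v^2)Dv\big].
\end{align*}
Substitute \eqref{plane}. In $\cN_2$, the coefficient of $A_jA_le^{i(j+l)\alpha}$ is $jl(3j+3l-4c^2)$, halved if $j=l$. The coefficient of $A_j\bar A_le^{i(j-l)\alpha}$ is $jl(j+l-2c^2)$.

For $m=2$ we have $c^2=3$, so $G_1=-6\bar A_1A_2$ and $G_2=-3A_1^2$, as claimed.

For $m=3$ we have $c^2=4$, and $\ell$ takes the values $-1$, $3$, $15$ at $2$, $4$, $6$. Thus
\[
A_2=5A_1^2+12\bar A_1A_3,\qquad A_4=-4A_1A_3,\qquad A_6=\tfrac35A_3^2 .
\]
Listing first the contribution of $\cN_2$ and then that of $\cN_3$, we find
\begin{align*}
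G_1&=-10A_2\bar A_1-18A_3\bar A_2-12A_4\bar A_3+\tfrac{23}2|A_1|^2A_1+99|A_3|^2A_1+\tfrac{51}2\bar A_1^2A_3\\
&=-\tfrac{77}2|A_1|^2A_1-69|A_3|^2A_1-\tfrac{369}2\bar A_1^2A_3,\\
G_3&=-14A_1A_2-12A_4\bar A_1+18A_6\bar A_3+\tfrac{17}2A_1^3+51|A_1|^2A_3+\tfrac{135}2|A_3|^2A_3\\
&=-\tfrac{123}2A_1^3-69|A_1|^2A_3+\tfrac{783}{10}|A_3|^2A_3 .
\end{align*}
These are $\partial\cH/\partial\bar A_1$ and $\partial\cH/\partial\bar A_3$.

\end{document}
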